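\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Vol}{Vol}

\title[Sharp exponential decay for Kerr--de Sitter]%
{Exponential energy decay\\
with sharp loss of derivatives\\
for subextremal Kerr--de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the regularity needed for linear waves on a subextremal
Kerr--de Sitter black hole to decay at a prescribed exponential rate
$\nu$, up to and beyond the horizons. For every $\nu$ below the
spectral gap, the decay estimate holds if and only if the regularity
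exceeds $1/2+\nu/\kappa$ and at least $\nu/\lambda$ derivatives are
lost. Here $\kappa$ is the smaller surface gravity and $\lambda$ is
the smallest Lyapunov exponent of a trapped light ray. We also show
that the spectral gap is at most $\lambda/2$.
\end{abstract}

\maketitle

Linear waves on a subextremal Kerr--de Sitter black hole converge to
constants exponentially fast. For slow rotation this is due to
Dyatlov~\cite{skds,xpd}. In general it follows from the work of
Petersen and Vasy~\cite{p-v} together with Hintz's recent proof of
mode stability~\cite{h26}. Because of trapping, the decay estimates
lose derivatives, and~\cite{xpd} leaves open how small the loss can
be. In this paper we find its exact value.

Let $M=\{r_-<r<r_+\}$ be the domain of outer communications and let
$$
M_\delta=\mathbb R_{t_+}\times X,\qquad
X=[r_--\delta,r_++\delta]\times\mathbb S^2,
$$
be its extension across the future horizons, with $\delta>0$ small
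and fixed; see Section~1.1 for notation. The answer involves three
numbers:
\begin{itemize}
\item $\kappa=\min(\kappa_-,\kappa_+)$, where
$\kappa_\pm=|\Delta_r'(r_\pm)|/\big(2(1+\alpha)(r_\pm^2+a^2)\big)$
are the surface gravities of the horizons.
\item $\lambda>0$, the smallest radial Lyapunov exponent of a trapped
null geodesic, measured with respect to $t$. It is given
by~\eqref{e:lambda}; for $a=0$ it equals
$\sqrt{1-9\Lambda M_0^2}/(3\sqrt3M_0)$.
\item The spectral gap $\nu_0$, that is, the infimum of $-\Imag\omega$
over all resonances (quasi-normal frequencies) $\omega\neq0$.
\end{itemize}
For $f\in C_0^\infty(M_\delta)$, the forward solution is the solution
of $\Box_gu=f$ that vanishes for $t_+\ll0$. As in~\cite{xpd}, put
$$
\Pi_0f=\frac{1+\alpha}{4\pi(r_+^2+r_-^2+2a^2)}\int_Mf\,d\Vol.
$$

\begin{theo}\label{t:main}
For every subextremal Kerr--de Sitter metric, $0<\nu_0\leq\lambda/2$.
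Given $\nu>0$ and $s,\ell\in\mathbb R$, consider the estimate
\begin{equation}\label{e:main}
\|e^{\nu t_+}(u-\Pi_0f)\|_{H^{s-\ell}(M_\delta)}\leq
C\|e^{\nu t_+}f\|_{H^{s-1}(M_\delta)}
\end{equation}
for forward solutions of $\Box_gu=f\in C_0^\infty(M_\delta)$, with $C$
independent of $f$.

1. If $\nu<\nu_0$, then~\eqref{e:main} holds if and only if
\begin{equation}\label{e:conditions}
s>\frac12+\frac\nu\kappa\qquad\text{and}\qquad
\ell\geq\frac\nu\lambda.
\end{equation}

2. If $\nu>\nu_0$, or if $\nu=\nu_0$ and some resonance has imaginary
part $-\nu_0$, then~\eqref{e:main} fails for all $s$ and $\ell$.
\end{theo}

When~\eqref{e:main} holds, it extends to rough $f$ by density. The
number $\ell$ counts the derivatives lost relative to the local in time
energy estimate. The main theorem of~\cite{xpd} has $\ell>1$ and
requires $a$ and $\nu$ to be small. By Theorem~\ref{t:main}, the
optimal loss is attained with no logarithmic correction, and it is less
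than $1/2$ for all $\nu<\nu_0$.

One borderline case is not decided here: $\nu=\nu_0$ when the infimum
defining $\nu_0$ is not attained. The proof shows that this can only
happen if $\nu_0=\lambda/2$.

For the Cauchy problem we obtain the following consequence.

\begin{theo}\label{t:cauchy}
Let $0<\nu<\nu_0$, and let $\ell\geq0$ satisfy $\ell>\nu/\kappa-1/2$.
The bound
$$
\|du(t_+)\|_{L^2(X)}\leq Ce^{-\nu t_+}
\|(u,\partial_{t_+}u)|_{t_+=0}\|_{H^{1+\ell}(X)\times H^\ell(X)},
\quad t_+\geq0,
$$
holds for all smooth solutions of $\Box_gu=0$ in $\{t_+\geq0\}$ if and
only if $\ell\geq\nu/\lambda$.
\end{theo}

From earlier work we use the Fredholm theory and the estimates away
from trapping of Vasy~\cite{v} and Petersen--Vasy~\cite{p-v}, in which
the threshold $1/2+\nu/\kappa$ already appears as a sufficient
condition. We also use mode stability~\cite{h26}. These results are
stated in Propositions~\ref{l:known} and~\ref{l:nontrapping}.

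The new ingredient is a sharp resolvent bound at the trapped set below
the real axis (Proposition~\ref{l:resolvent}). At complex frequencies
the angular operator is not self-adjoint. We diagonalize it up to a
small error by averaging, in the manner of Weinstein~\cite{w} and
Sj\"ostrand~\cite{sj}. We then remove the incoming phase from each
radial equation. This turns the top of the potential barrier into a
radial point of the kind studied in~\cite{v}, where we prove an
endpoint estimate using an explicit Fourier multiplier. Operators
adapted to the incoming and outgoing manifolds were used before, as
commutators, in~\cite{gaps,mav}. The same reduction gives the matching
lower bound. It also produces resonances approaching the line
$\Imag\omega=-\lambda/2$, by a maximum principle argument in the
spirit of Tang and Zworski~\cite{t-z}.

The closest earlier bounds concern general normally hyperbolic
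trapping. On the real axis the loss is logarithmic, by
Wunsch--Zworski~\cite{w-z} and Bony--Burq--Ramond~\cite{b-b-r}. For
$\nu<\lambda/2$, the resolvent bound of Nonnenmacher and
Zworski~\cite{n-z} corresponds to $\ell>c_0\nu$ with an unspecified
$c_0$. That of Dyatlov~\cite{gaps} corresponds to $\ell=1$, which
interpolation improves to $\ell>2\nu/\lambda$. In the opposite
direction, Dyatlov and Waters~\cite{d-w} bounded scattering resolvents
from below in terms of Lyapunov exponents. The necessity of
$\ell\geq\nu/\lambda$ is the Kerr--de Sitter counterpart of their
result; the main point of Theorem~\ref{t:main} is that this loss
suffices.

Exponential decay was obtained by energy methods by
Mavrogiannis~\cite{mav}, assuming mode stability. High frequency
resonances were described for $a=0$ in~\cite{sb-z}, for small $a$
in~\cite{zeeman}, and under a pinching condition on the Lyapunov
exponents in~\cite{kdsu}. The asymptotics of $\nu_0$ as
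$\Lambda M_0^2\to0$ were found in~\cite{h21}.

\section{Kerr--de Sitter metric and its trapped set}

\subsection{The stationary operator}

For $M_0,\Lambda>0$ and $a\in\mathbb R$, put $\alpha=\Lambda a^2/3$,
$b=1+\alpha$, and
$$
\Delta_r=(r^2+a^2)\Big(1-\frac{\Lambda r^2}3\Big)-2M_0r,\quad
\Delta_\theta=1+\alpha\cos^2\theta,\quad
\rho^2=r^2+a^2\cos^2\theta.
$$
Subextremality means that $\Delta_r$ has four distinct real roots. The
two largest are $0<r_-<r_+$. The metric on $M$ is
$$
\begin{aligned}
g={}&\frac{\Delta_r}{b^2\rho^2}(dt-a\sin^2\theta\,d\varphi)^2
-\rho^2\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big)\\
&-\frac{\Delta_\theta\sin^2\theta}{b^2\rho^2}
(a\,dt-(r^2+a^2)\,d\varphi)^2,
\end{aligned}
$$
and $d\Vol=b^{-2}\rho^2\,dt\,dr\,dS$, with $dS$ the round measure on
$\mathbb S^2$. The metric extends to $M_\delta$ in the coordinates
defined by
$$
dt_+=dt-\frac{b(r^2+a^2)J(r)}{\Delta_r}\,dr,\qquad
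d\varphi_+=d\varphi-\frac{abJ(r)}{\Delta_r}\,dr,
$$
where $J$ is smooth and $J(r_\pm)=\pm1$. A different $J$ shifts $t_+$
and $\varphi_+$ by smooth functions of $r$, which does not
affect~\eqref{e:main}. We take $J$ such that the level sets of $t_+$
are spacelike. On $(r_-,r_+)$ this is an upper bound on
$|J|$~\cite[Remark~1.1]{p-v}. We may therefore also assume that $J=0$
on a compact interval $I\subset(r_-,r_+)$ whose interior contains the
radii of all trapped geodesics (see Section~1.2).

Following~\cite{p-v}, let $\bar r$ be the unique critical point of
$\Delta_r$ in $(r_-,r_+)$, put $\Omega=a/(\bar r^2+a^2)$, and use
$\phi=\varphi_+-\Omega t_+$ as the longitude on $X$. This changes
Sobolev norms to equivalent ones. Put
$$
k_r=b\big((r^2+a^2)(\omega+\Omega m)-am\big),\qquad
k_\theta=b\big(a\sin^2\theta\,(\omega+\Omega m)-m\big).
$$
Then $\rho^2\Box_g(e^{-i\omega t_+}v)=e^{-i\omega t_+}P(\omega)v$ for
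$v=v(r,\theta,\phi)$, where, with $m$ replaced by
$D_\phi=-i\partial_\phi$,
\begin{equation}\label{e:P}
\begin{gathered}
P(\omega)=D_r\Delta_rD_r+D_rJk_r+Jk_rD_r
-\frac{1-J^2}{\Delta_r}k_r^2+P_\theta(\omega),\\
P_\theta(\omega)=\frac1{\sin\theta}D_\theta\Delta_\theta\sin\theta\,D_\theta
+\frac{k_\theta^2}{\Delta_\theta\sin^2\theta}.
\end{gathered}
\end{equation}
For real $\omega$, the operator $P_\theta(\omega)$ is elliptic and
self-adjoint on $L^2(\mathbb S^2)$.

Smooth functions on $X$ and $M_\delta$ are smooth up to the boundary,
and Sobolev spaces consist of restrictions from a larger manifold. We
write $H^s_h$ for semiclassical Sobolev spaces and $\|\cdot\|$ for
$L^2$ norms. Constants in $\lesssim$ and $\asymp$ are independent of
the frequency and of the functions being estimated.

\begin{prop}\label{l:known}
1. \cite[Theorems~1.5 and~2.1]{p-v} For $s\geq1/2$ and
$\Imag\omega>-\kappa(s-1/2)$,
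$$
P(\omega):\{v\in H^s(X)\mid P(0)v\in H^{s-1}(X)\}\to H^{s-1}(X)
$$
is a holomorphic family of Fredholm operators of index zero. It is
invertible for large $\Imag\omega$, and its kernel consists of smooth
functions.

2. \cite[Theorem~1.1]{h26} If $\Imag\omega\geq0$ and
$0\neq v\in C^\infty(X)$ solves $P(\omega)v=0$, then $\omega=0$ and
$v$ is constant.
\end{prop}

In~\cite{h26}, frequencies are taken with respect to $\partial_t$.
Part~2 follows by applying that theorem to the component of $v$ with
$D_\phi=m$, which has frequency $\omega+\Omega m$. The inverse
$R(\omega)=P(\omega)^{-1}$ is meromorphic and does not depend on $s$.
Its poles are the \emph{resonances}. Since $\Box_g$ is real, complex
conjugation exchanges $P(\omega)$ and $P(-\bar\omega)$.

\subsection{Trapped geodesics}

The trapped set was analyzed in~\cite{p-v}. We derive the facts we
need in a form that includes the angular motion. Let
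$-\sigma,\xi_r,\xi_\theta,m$ be dual to $t,r,\theta,\varphi-\Omega t$.
Up to reparametrization, null geodesics in $M$ are the Hamiltonian
trajectories in $\{p=0\}$ of
$$
p=\Delta_r\xi_r^2-V+p_\theta,\qquad V=\frac{k_r^2}{\Delta_r},\qquad
p_\theta=\Delta_\theta\xi_\theta^2+\frac{k_\theta^2}{\Delta_\theta\sin^2\theta},
$$
where $\omega=\sigma$ in $k_r,k_\theta$. The triple $\mu=(\sigma,m,Q)$,
with $Q=p_\theta$, is conserved. Put $y=\cos\theta$ and
$W=\partial_\sigma p_\theta=2abk_\theta/\Delta_\theta$. Then
$$
\dot t=\partial_\sigma V-W,\qquad \dot r^2=4\mathcal R(r),\qquad
\dot y^2=4Y(y^2),
$$
where $\mathcal R=k_r^2-Q\Delta_r$ and
$Y(y^2)=Q\Delta_\theta\sin^2\theta-k_\theta^2$. Expanding, we find
\begin{equation}\label{e:polynomials}
Y(\varsigma)=Y_0+Y_1\varsigma-a^2Y_2\varsigma^2,\qquad
\mathcal R(r)=Y_2r^4+Y_1r^2+2M_0Qr-a^2Y_0,
\end{equation}
where, with $\tilde\sigma=\sigma+\Omega m$,
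$$
\begin{gathered}
Y_0=Q-b^2(a\tilde\sigma-m)^2,\qquad
Y_1=(\alpha-1)Q+2ab^2\tilde\sigma(a\tilde\sigma-m),\\
Y_2=b^2\tilde\sigma^2+\Lambda Q/3.
\end{gathered}
$$
We call $\mu$ \emph{trapped} if it is attained on a null geodesic with
$\dot t>0$ and $r\equiv r_*\in(r_-,r_+)$. In that case
$\mathcal R(r_*)=\mathcal R'(r_*)=0$.

\begin{prop}\label{l:trapped}
If $\mu$ is trapped, then $Q>0$, $\sigma>0$, $Y_1<0$,
$\mathcal R''(r_*)>0$, and $\mathcal R>0$ on
$[r_-,r_+]\setminus\{r_*\}$. The set $\mathcal T$ of trapped $\mu$
with $\sigma=1$ is compact and nonempty.
\end{prop}

\begin{proof}
If $Q=0$, then $k_r(r_*)=0$ and $k_\theta=0$ for some $\theta$. These
two linear equations force $\sigma=m=0$, so the covector vanishes.
Hence $Q>0$.

By~\eqref{e:polynomials}, $\mathcal R'(r_*)=0$ now gives $Y_1<0$.
Moreover, $\mathcal R'(0)>0$ and $\mathcal R'$ is strictly convex for
$r>0$. If $\mathcal R''(r_*)\leq0$, then $\mathcal R$ would increase
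on $(0,r_*)$, contradicting $\mathcal R(r_-)=k_r(r_-)^2\geq0$. Thus on
$(0,\infty)$ the function $\mathcal R$ first increases, then decreases
until $r_*$, and then increases. This gives positivity on
$(r_-,r_+]\setminus\{r_*\}$. Finally, $\mathcal R(r_-)=0$ would imply
$\mathcal R'(r_-)=-Q\Delta_r'(r_-)<0$, which is now impossible.

At $r_*$ we have
$|ak_\theta|/\Delta_\theta\leq|a|\sqrt Q<(r^2+a^2)|k_r|/\Delta_r$,
because $\Delta_r<r^2+a^2$. So $\dot t$ has the sign of $k_r(r_*)$.
From $V'(r_*)=0$ we get
$$
b(\bar r^2+a^2)\sigma=k_r(\bar r)=k_r(r_*)
\Big(1+\frac{(\bar r^2-r_*^2)\Delta_r'(r_*)}{4r_*\Delta_r(r_*)}\Big)>0.
$$

Consider a convergent sequence of trapped triples normalized by
$\sigma^2+m^2+Q=1$. If the radii accumulated at $r_\pm$, the limit
would have $k_r(r_\pm)=0$ and $Q=0$, and so $\sigma=m=0$ as above.
Hence the limit is trapped, and $\mathcal T$ is compact. For $m=0$,
$\sigma=1$, the minimum of $V$ gives a point of $\mathcal T$.
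\end{proof}

Thus for $(\sigma,m)$ near a trapped value, $V$ has a unique minimum
$Q_*(\sigma,m)$ on $(r_-,r_+)$. It is nondegenerate and is attained at
a point $r_*(\sigma,m)$; both functions are smooth.

\begin{prop}\label{l:average}
On the part of $\mathbb R_\sigma\times T^*\mathbb S^2$ where $Q>0$ and
$Y_1<0$, there is a smooth, real, rotation invariant function $G$ with
$$
H_{p_\theta}G=W-\overline W(\mu).
$$
Here $\overline W$ is the average of $W$ along the flow, and it is a
smooth function of $\mu$.
\end{prop}

\begin{proof}
We have $Y'<0$ on $[0,\infty)$ and $Y(y^2)\geq0\geq Y(1)$. Therefore
$Y(\varsigma)=(\varsigma_0-\varsigma)Z(\varsigma)$, where
$\varsigma_0\in[0,1]$, $Z>0$ on $[0,1]$, and both depend smoothly on
$\mu$. Since $\ddot y=4yY'(y^2)$, the motion is
$y=\sqrt{\varsigma_0}\sin\vartheta$ with
$\dot\vartheta=2\sqrt{Z(y^2)}$. Regard $W$ as a function of $y^2$ and
$\mu$. A period of $y$ and the average of $W$ are
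$$
T=\int_0^{2\pi}\frac{d\vartheta}{2\sqrt{Z(\varsigma_0\sin^2\vartheta)}},
\qquad
\overline W=\frac1T\int_0^{2\pi}
\frac{W(\varsigma_0\sin^2\vartheta)\,d\vartheta}
{2\sqrt{Z(\varsigma_0\sin^2\vartheta)}}.
$$
These are smooth in $\mu$, including across $\varsigma_0=0$ and
$\varsigma_0=1$. Integration by parts shows that
$G=T^{-1}\int_0^T\tau\,W\circ e^{\tau H_{p_\theta}}\,d\tau$ works.
\end{proof}

Linearizing $\ddot r=2\mathcal R'(r)$ at a trapped geodesic gives the
expansion rate $\sqrt{2\mathcal R''(r_*)}$. We divide it by the average
of $\dot t$ and define
\begin{equation}\label{e:lambda}
\lambda(\mu)=\frac{\sqrt{2\Delta_r(r_*)V''(r_*)}}
{\partial_\sigma Q_*(\sigma,m)-\overline W(\mu)},\qquad
\lambda=\min_{\mu\in\mathcal T}\lambda(\mu)>0.
\end{equation}
The function $\lambda(\mu)$ is smooth and positive near $\mathcal T$.
It is invariant under the scaling
$(\sigma,m,Q)\mapsto(c\sigma,cm,c^2Q)$, $c>0$. We fix a small
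neighborhood $U$ of $\mathcal T$ in $\{\sigma=1\}$ such that all of the
above is valid near $\overline U$.

\subsection{Estimates away from trapping}

Fix $\nu,C_0>0$ and consider
\begin{equation}\label{e:rescaling}
P_h=h^2P(h^{-1}-i\nu'),\qquad -C_0\leq\nu'\leq\nu,\quad 0<h\ll1.
\end{equation}
All estimates below are uniform in $\nu'$. Over $I$, the semiclassical
principal symbol of $P_h$ is $p|_{\sigma=1}$. Its trapped set is the
compact set
$$
K=\{\mu\in\mathcal T,\ r=r_*,\ \xi_r=0\}\subset T^*X.
$$
We orient bicharacteristics by increasing $t_+$. Denote by
$\Psi_h^{\mathrm{comp}}$ the compactly microlocalized semiclassical
pseudodifferential operators supported in the interior of $X$.

\begin{prop}[\cite{v,p-v}]\label{l:nontrapping}
Let $s>1/2+\nu/\kappa$ and $u\in C^\infty(X)$.

1. If the elliptic sets of $A_1,\dots,A_n\in\Psi_h^{\mathrm{comp}}$
cover $K$, then
$$
\|u\|_{H^s_h}\lesssim h^{-1}\|P_hu\|_{H^{s-1}_h}+\sum_i\|A_iu\|.
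$$

2. Let $B\in\Psi_h^{\mathrm{comp}}$, and assume that no backward
bicharacteristic starting in $\WF_h(B)$ approaches $K$. Let
$\zeta_1(r)$ be smooth and equal to $1$ near $r_\pm$, near the
projection of $\WF_h(B)$, and near the projections of these
bicharacteristics. Then for all $N$,
$$
\|Bu\|\lesssim h^{-1}\|\zeta_1P_hu\|_{H^{s-1}_h}+h^N\|u\|_{H^s_h}.
$$
\end{prop}

This is the nontrapping part of the high energy analysis
in~\cite{v,p-v}; we recall how it is assembled. Every backward
bicharacteristic in the fiber-compactified characteristic set converges
either to $K$ or to the radial set at fiber infinity of
$N^*\{r=r_\pm\}$. See~\cite[Section~6]{v} and, for the full
subextremal range, \cite[Sections~2 and~3]{p-v}. Near the radial sets,
$u$ is controlled by the high regularity radial estimate, which
requires $s>1/2+\nu'/\kappa_\pm$. Near $K$ it is controlled by the
$A_i$ in part~1, and in part~2 this alternative does not occur. One
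concludes by ellipticity, propagation of singularities and, near
$\partial X$, the hyperbolic energy estimate. These estimates are
proved in~\cite[Section~2]{v} and~\cite[Appendix~E]{d-z}.

\section{Proof of the decay estimate}

\subsection{A model problem}

By a \emph{model operator} we mean an operator on $\mathbb R_x$ of the
form
\begin{equation}\label{e:model}
\mathcal P=\mathcal P_0+hDqD+h(d_2hD^2+d_1D+d_0),\qquad
\mathcal P_0=-xD+i(1-z).
\end{equation}
Here $D=D_x$, the function $q(x)$ is real, and $q,d_0,d_1,d_2$ are
bounded with all derivatives uniformly in $h$. The constant
$z\in\mathbb C$ satisfies $|\Real z|\leq C$ and $|\Imag z|\leq C/h$.

For $w\in C_0^\infty(\mathbb R)$ we have
\begin{equation}\label{e:fourier}
(\xi\partial_\xi+z)\hat w=i\,\widehat{\mathcal P_0w}.
\end{equation}
Integrating by parts, we get for real $g\in C_0^\infty(\mathbb R)$
\begin{equation}\label{e:energy}
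-\Imag\langle\mathcal P_0w,g(D)w\rangle=\langle e_0(D)w,w\rangle,\qquad
e_0=-\tfrac12\xi g'-(\tfrac12-\Real z)g.
\end{equation}

Fix an even $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$ and
$\xi\chi'(\xi)\leq0$. For $\varepsilon>0$ put
$\chi_h=\chi(h\xi/\varepsilon)$ and
$\tilde\chi_h=\chi(h\xi/2\varepsilon)$. We use the same symbols for
the corresponding Fourier multipliers. If $w,F\in C_0^\infty(-1,1)$,
$|\xi|\leq h^{-1/2}$, and $n=0,1$, then
\begin{equation}\label{e:low}
|\partial_\xi^n(\widehat{\mathcal P_0w}-\hat F)(\xi)|\lesssim
\|\tilde\chi_h(\mathcal Pw-F)\|+h\langle\xi\rangle^2(\|w\|+\|F\|).
\end{equation}
To see this, pair $\mathcal P_0w-F$ with $x^n\chi(x)e^{ix\xi}$. The
contribution of $(\mathcal P-\mathcal P_0)w$ is
$O(h\langle\xi\rangle^2)\|w\|$. Applying $1-\tilde\chi_h$ to the test
function gives $O(h^\infty)$ in $H^2$, while
$\|\mathcal Pw\|_{H^{-2}}\lesssim h^{-1}\|w\|$.

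\begin{prop}\label{l:model}
Fix $0<\beta<1$ and $c_0>0$, and assume that $\Real z\geq1/2-\beta$ and
$|z|\geq c_0$. If $\varepsilon$ is small enough, then for small $h$ and
all $w\in C_0^\infty(-1,1)$,
$$
\|\chi_hw\|\lesssim h^{-\beta}\|\tilde\chi_h\mathcal Pw\|
+(h^{1/2}+h^{1-\beta})\|w\|.
$$
\end{prop}

\begin{proof}
Put $g=g_0\chi_h^2$, where
$$
g_0=\langle\xi\rangle^{-2\beta}+\langle\xi\rangle^{-3\beta}
-h^\beta\langle\xi\rangle^{-\beta},
$$
and put
$g_1=(\langle\xi\rangle^{-3\beta}+h^\beta\langle\xi\rangle^{-\beta})\chi_h^2$.
On $\supp\chi_h$ we have $h\langle\xi\rangle\leq3\varepsilon\leq1$.
Hence
$$
0\leq g\leq2\langle\xi\rangle^{-2\beta}\chi_h^2,\qquad
g^2\leq4g_1,\qquad g_1\geq h^{2\beta}\chi_h^2.
$$
Uniformly in $h$, the symbols $g_1,g,hg,h^2g$ are bounded in the
standard, non-semiclassical classes $S^{-2\beta}$, $S^{-2\beta}$,
$S^{-2\beta-1}$, $S^{-2\beta-2}$, respectively.

In~\eqref{e:energy} we have
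$$
e_0\geq-\tfrac12\xi g'-\beta g\geq
\tfrac\beta2g_1+\tfrac12g_0|\xi\partial_\xi\chi_h^2|
-C\langle\xi\rangle^{-2\beta-2}.
$$
The operator $DqD$ is symmetric, so it contributes only through its
commutator with $g(D)$. The symbol calculus gives
$$
-\Imag\langle(\mathcal P-\mathcal P_0)w,g(D)w\rangle
=\Real\langle e_1(x,D)w,w\rangle+O(\|w\|^2_{H^{-\beta-1/2}}),
$$
where $e_1=\frac12hq'\xi^2g'-hg\Imag(d_2h\xi^2+d_1\xi+d_0)$ is bounded
in $S^{-2\beta}$. With constants independent of $\varepsilon$,
$$
|e_1|\leq Ch\langle\xi\rangle(g+|\xi g'|)\leq
C'\varepsilon^{1-\beta}g_1+C'\varepsilon g_0|\xi\partial_\xi\chi_h^2|.
$$
For small $\varepsilon$ we therefore have
$e_0+e_1\geq\frac\beta4g_1-C\langle\xi\rangle^{-2\beta-2}$. Put
$N^2=\langle g_1(D)w,w\rangle$. The sharp G\aa rding inequality and
the bound $\|g(D)w\|\leq2N$ give
\begin{equation}\label{e:garding}
N^2\lesssim N\|\tilde\chi_h\mathcal Pw\|+\|w\|^2_{H^{-\beta-1/2}}.
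\end{equation}

For fixed $\Xi\geq1$, splitting frequencies at $\Xi$ and at
$\varepsilon/h$ shows that
$$
\|w\|^2_{H^{-\beta-1/2}}\leq C_\Xi\sup_{|\xi|\leq\Xi}|\hat w|^2
+\Xi^{\beta-1}N^2+Ch^{2\beta+1}\|w\|^2.
$$
Choose $\Xi$ so large that the middle term is absorbed
in~\eqref{e:garding}. Since $\hat w$ is smooth and $\Real z>-1/2$,
equation~\eqref{e:fourier} gives
$$
\hat w(\xi)=\frac iz\widehat{\mathcal P_0w}(0)+i\int_0^1\tau^{z-1}
\big(\widehat{\mathcal P_0w}(\tau\xi)-\widehat{\mathcal P_0w}(0)\big)\,d\tau.
$$
By~\eqref{e:low} with $F=0$, we get
$\sup_{|\xi|\leq\Xi}|\hat w|\lesssim\|\tilde\chi_h\mathcal Pw\|+h\|w\|$.
Thus $N\lesssim\|\tilde\chi_h\mathcal Pw\|+(h^{\beta+1/2}+h)\|w\|$.
It remains to use $h^\beta\|\chi_hw\|\leq N$.
\end{proof}

\subsection{Reduction to the model}

Let $0<\nu<\lambda$, $\beta=\nu/\lambda$, $s>1/2+\nu/\kappa$, and let
$P_h$ be as in~\eqref{e:rescaling}.

We begin with the angular variables. The self-adjoint operators
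$hD_\phi$ and $A=h^2P_\theta(h^{-1})$ commute. Let $S_j$ be an
orthonormal basis of joint eigenfunctions, and write their eigenvalues
as triples $\mu_j=(1,hm_j,Q_j)$. The formula for
$\langle AS_j,S_j\rangle$ shows that
$Q_j\geq k_\theta^2/(\Delta_\theta\sin^2\theta)$ for some $\theta$.
Thus each $\mu_j$ is the value of $(1,m,p_\theta)$ at a point of
$T^*\mathbb S^2$.

For $\chi_1\in C_0^\infty(\mathbb R^2)$, the operator
$\Theta=\chi_1(hD_\phi,A)$ is a compactly microlocalized
pseudodifferential operator with principal symbol
$\chi_1(m,p_\theta)$; see~\cite[Chapter~8]{d-s}. We regard $\chi_1$ as
a function of $\mu$.

Take $G$ from Proposition~\ref{l:average} at $\sigma=1$, and multiply it
by a cutoff in $\mu$ equal to $1$ near $\overline U$. Using a rotation
invariant quantization, put
$$
E=1+\Op_h(e^{\nu'G}-1).
$$
Then $E$ commutes with $D_\phi$, and $E^{\pm1}$ are uniformly bounded on
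semiclassical Sobolev spaces for small $h$. We have
$h^2P_\theta(h^{-1}-i\nu')=A-ih\nu'W_h+O(h^2)$, where
$W_h=hP_\theta'(h^{-1})$ has principal symbol $W$. The leading symbol
of $[E,A]$ is $ih\nu'e^{\nu'G}H_{p_\theta}G$. Therefore, for $\chi_1$
supported close to $\overline U$,
$$
\Theta E\,h^2P_\theta(h^{-1}-i\nu')
=\big(A-ih\nu'\overline W(1,hD_\phi,A)\big)\Theta E+O(h^2)_{L^2\to L^2}.
$$
For $u\in C^\infty(X)$ put $v_j(r)=\langle Eu(r,\cdot),S_j\rangle$.
By~\eqref{e:P},
\begin{equation}\label{e:separation}
\sum_j|\chi_1(\mu_j)|^2\,
\|L_{\mu_j}v_j-\langle EP_hu,S_j\rangle\|^2_{L^2(I)}\lesssim h^4\|u\|^2,
\end{equation}
where
$$
L_\mu=h^2D_r\Delta_rD_r-V+Q+ih\nu'(\partial_\sigma V-\overline W(\mu)).
$$
Similarly, from $\langle[A,\Op_h(G)]S_j,S_j\rangle=0$ we get
\begin{equation}\label{e:diagonal}
\langle W_hS_j,S_j\rangle=\overline W(\mu_j)+O(h),\qquad\mu_j\in U.
\end{equation}

We now turn to the radial variable. The function
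$$
\psi(r)=\sgn(r-r_*)\sqrt{\Delta_r(V-Q_*)}
$$
is smooth. Put $\psi_*=\psi'(r_*)>0$, so that $2\psi_*$ is the
numerator in~\eqref{e:lambda}, and let
$\Phi(r)=\int_{r_*}^r\psi/\Delta_r$. Fix $\mu_0\in\mathcal T$, put
$r_0=r_*(\mu_0)$, and let $I_0\subset I$ be a small interval around
$r_0$.

\begin{prop}\label{l:normal-form}
For $\mu=(1,m,Q)$ near $\mu_0$ there are real functions $x(r)$ and
$\gamma(r)$ on $I_0$, smooth in $(r,\mu,\nu')$, with $x(r_*)=0$,
$x'>0$, $|x|<1$, and with the following properties.

1. In the variable $x$, the operator
$$
\mathcal P=(2\psi_*h)^{-1}e^{i\Phi/h-\gamma}L_\mu e^{\gamma-i\Phi/h}
$$
is a model operator with
\begin{equation}\label{e:z}
z=z(\mu)=\frac12-\frac{\nu'}{\lambda(\mu)}+i\,\frac{Q-Q_*}{2\psi_*h}.
\end{equation}

2. Suppose that $\mu$ is one of the $\mu_j$ and
$\Real z(\mu)<1/2-\beta$. Then for some bounded real $\tau$, the
operator $(1-i\tau h)\mathcal P$ is a model operator with
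$\Real z=1/2-\beta$.
\end{prop}

\begin{proof}
1. We compute
$$
h^{-1}e^{i\Phi/h}L_\mu e^{-i\Phi/h}=hD_r\Delta_rD_r-2\psi D_r
+i\psi'+i\nu'(\partial_\sigma V-\overline W)+\frac{Q-Q_*}h.
$$
Put $x=(r-r_*)\exp\int_{r_*}^r(\psi_*/\psi(r')-1/(r'-r_*))\,dr'$, so
that $\psi D_r=\psi_*xD_x$. Define $\gamma$ by $\gamma(r_*)=0$ and
$$
2\psi\gamma'=\psi_*\big(1+2\nu'/\lambda(\mu)\big)
-\psi'-\nu'(\partial_\sigma V-\overline W).
$$
The right-hand side vanishes at $r_*$ by~\eqref{e:lambda}, so $\gamma$
is smooth. We obtain~\eqref{e:model} with
$q=\Delta_r(x')^2/(2\psi_*)$. The coefficients may be extended to
$\mathbb R$ in any uniformly bounded way.

2. Write $\mu=(1,m(\varrho),p_\theta(1,\varrho))$ with
$\varrho\in T^*\mathbb S^2$. The function
$$
\sigma\mapsto Q_*(\sigma,m(\varrho))-p_\theta(\sigma,\varrho)
$$
has derivative $\partial_\sigma Q_*-W$. On the trapped set this is
$\dot t>0$, so by compactness it has a positive lower bound for $\mu$
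near $\mu_0$ and $\sigma$ near $1$. The function thus vanishes at some
$\sigma_1=1+O(|Q-Q_*|)$, and the triple at $(\sigma_1,\varrho)$ is
trapped. Consequently $\lambda(\mu)\geq\lambda-C|Q-Q_*|$, and
$$
0<\tfrac12-\beta-\Real z=\frac{\nu'}{\lambda(\mu)}-\frac\nu\lambda
\lesssim h|\Imag z|.
$$
Define $\tau=O(1)$ by $\tau h\Imag z=\frac12-\beta-\Real z$. In
$-i\tau h\mathcal P$, the term $-i\tau h\Imag z$ changes $\Real z$ to
$1/2-\beta$. All the other terms can be included in $d_0,d_1,d_2$.
\end{proof}

It remains to localize. Take $\zeta\in C_0^\infty(I_0)$ equal to $1$
near $r_0$, and define
$$
(\mathcal U_\mu v)(x(r))=e^{i\Phi(r)/h-\gamma(r)}\zeta(r)v(r).
$$
Under this map, the semiclassical frequency $\eta$ dual to $x$ satisfies
$x'\eta=\xi_r+\psi/\Delta_r$. For $\mu=\mu_0$ we have $(r-r_0)\psi>0$
on $\supp\zeta'$. We fix $\varepsilon$ so small that
Proposition~\ref{l:model} applies and the compact set
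$\{r\in\supp\zeta',\ |\eta|\leq4\varepsilon\}$ lies in the incoming
region $\{(r-r_0)\xi_r<0\}$.

Choose two compactly microlocalized operators $A_0,B_0$ on $I_0$. The
operator $B_0$ is elliptic on the compact set above, and its wavefront
set lies in the incoming region. The operator $A_0$ is elliptic at
$(r_0,0)$, and its wavefront set lies in the interior of
$\{\zeta=1,\ |\eta|\leq\varepsilon\}$. These properties persist for
$\mu$ near $\mu_0$. The operator $h^{-1}[L_\mu,\zeta]$ is a
semiclassical differential operator with bounded coefficients supported
in $\supp\zeta'$. The elliptic estimate therefore gives, uniformly for
$\mu$ near $\mu_0$,
\begin{equation}\label{e:cutoffs}
\begin{gathered}
\|A_0v\|\lesssim\|\chi_h\mathcal U_\mu v\|+h\|v\|_{L^2(I)},\\
\big\|\tilde\chi_h\big(\mathcal P\,\mathcal U_\mu v
-(2\psi_*h)^{-1}\mathcal U_\mu L_\mu v\big)\big\|
\lesssim\|B_0v\|+h\|v\|_{L^2(I)}.
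\end{gathered}
\end{equation}

Finally, take $\chi_1$ equal to $1$ near $\mu_0$, with sufficiently
small support. By Proposition~\ref{l:trapped}, backward
bicharacteristics from the wavefront set of
$B_0\Theta E\in\Psi_h^{\mathrm{comp}}$ move monotonically away from
$r_0$ towards a horizon. Part~2 of Proposition~\ref{l:nontrapping}
gives
\begin{equation}\label{e:incoming}
\|B_0\Theta Eu\|\lesssim h^{-1}\|\zeta_1P_hu\|_{H^{s-1}_h}+h\|u\|_{H^s_h}
\end{equation}
for some $\zeta_1(r)$ that vanishes near $r_0$.

\subsection{The resolvent bound}

\begin{prop}\label{l:resolvent}
Let $0<\nu<\lambda$, $\nu\neq\lambda/2$, $s>1/2+\nu/\kappa$, and
$c_0>0$. For $P_h$ as in~\eqref{e:rescaling} and $u\in C^\infty(X)$,
$$
\|u\|_{H^s_h}\lesssim h^{-1-\nu/\lambda}\|P_hu\|_{H^{s-1}_h}
$$
in each of the following cases:
\begin{enumerate}
\item $\nu<\lambda/2$;
\item $D_\phi u=mu$, and $|z(\mu_j)|\geq c_0$ whenever $\mu_j\in U$ and
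$m_j=m$. The constant does not depend on $m$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\mu_0\in\mathcal T$ and use the notation of Section~2.2. For each
$j$ with $\chi_1(\mu_j)\neq0$ and $v_j\neq0$, apply
Proposition~\ref{l:model} to $\mathcal U_{\mu_j}v_j$, after using part~2
of Proposition~\ref{l:normal-form} if necessary. In both cases the
resulting $z$ is bounded away from zero, since $\beta\neq1/2$.
By~\eqref{e:cutoffs},
$$
\|A_0v_j\|\lesssim h^{-1-\beta}\|\zeta L_{\mu_j}v_j\|_{H^{-1}_h}
+h^{-\beta}\|B_0v_j\|+(h^{1/2}+h^{1-\beta})\|v_j\|_{L^2(I)}.
$$
Multiply by $|\chi_1(\mu_j)|$, square, and sum over $j$. Since $\Theta$
is compactly microlocalized on $\mathbb S^2$ and $s-1>-1$, we have
$\|\langle hD_r\rangle^{-1}\zeta\Theta EP_hu\|\lesssim\|P_hu\|_{H_h^{s-1}}$.
Together with~\eqref{e:separation} and~\eqref{e:incoming}, this gives
$$
\|A_0\Theta Eu\|\lesssim h^{-1-\beta}\|P_hu\|_{H^{s-1}_h}
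+(h^{1/2}+h^{1-\beta})\|u\|_{H^s_h}.
$$
The operator $A_0\Theta E$ is elliptic on $K\cap\{\mu=\mu_0\}$, so the
elliptic sets of finitely many such operators cover $K$. Apply part~1
of Proposition~\ref{l:nontrapping} and absorb the last term.
\end{proof}

We can now prove that $\nu_0>0$, and that~\eqref{e:conditions}
implies~\eqref{e:main} when $\nu<\min(\nu_0,\lambda/2)$. The inequality
$\nu_0\leq\lambda/2$ is proved in Proposition~\ref{l:resonances}.

By Propositions~\ref{l:known} and~\ref{l:resolvent}, for each
$\nu<\lambda/2$ there are only finitely many resonances in
$\{\Imag\omega\geq-\nu\}$. Only $0$ lies in the closed upper
half-plane. Hence $\nu_0>0$, and the infimum defining $\nu_0$ is
attained if $\nu_0<\lambda/2$.

Next we compute the residue at zero. The functional
$\mathcal I(v)=\int_{r_-}^{r_+}\int_{\mathbb S^2}v\,dS\,dr$ annihilates
the range of $P(0)$ by~\eqref{e:P}. It therefore spans the cokernel,
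which is one-dimensional. Also
$$
\mathcal I(P'(0)1)=\mathcal I\big(-ib\,\partial_r((r^2+a^2)J)\big)
=-4\pi ib(r_+^2+r_-^2+2a^2)\neq0.
$$
Thus the pole of $R(\omega)$ at zero is simple, with residue
$v\mapsto\mathcal I(v)/\mathcal I(P'(0)1)$.

Now let $\nu<\min(\nu_0,\lambda/2)$, $s>1/2+\nu/\kappa$, and
$\beta=\nu/\lambda$. Put $h=\langle\omega\rangle^{-1}$. In any strip
$-\nu\leq\Imag\omega\leq C_0$, outside a neighborhood of zero,
\begin{equation}\label{e:R-bound}
\|R(\omega)\|_{H^{s-1}_h\to H^s_h}\lesssim h^{1-\beta}.
\end{equation}
For functions on $M_\delta$, write
$\hat f(\omega)=\int e^{i\omega t_+}f\,dt_+$. By energy estimates, a
forward solution grows at most exponentially, so
$\hat u=R(\omega)\rho^2\hat f$ for large $\Imag\omega$. Since $\hat f$
decays rapidly in strips, we may shift the contour in the inversion
formula. The pole at zero contributes $\Pi_0f$, and we get
\begin{equation}\label{e:inversion}
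u-\Pi_0f=\frac1{2\pi}\int_{\Imag\omega=-\nu}
e^{-i\omega t_+}R(\omega)\rho^2\hat f(\omega)\,d\omega.
\end{equation}
For every real $n$, Plancherel's theorem gives
\begin{equation}\label{e:plancherel}
\|e^{\nu t_+}v\|^2_{H^n(M_\delta)}\asymp
\int_{\Imag\omega=-\nu}h^{-2n}\|\hat v(\omega)\|^2_{H^n_h}\,d\omega.
\end{equation}
By~\eqref{e:R-bound},
$h^{\beta-s}\|R(\omega)\rho^2\hat f\|_{H^{s-\beta}_h}\lesssim
h^{1-s}\|\hat f\|_{H^{s-1}_h}$. This proves~\eqref{e:main} for
$\ell=\beta$, and hence for all $\ell\geq\beta$.

\section{Proof of optimality}

\subsection{The trapped set}

Throughout this subsection, $\mu_0\in\mathcal T$ satisfies
$\lambda(\mu_0)=\lambda$, and $s>1+\lambda/\kappa$. We use the
constructions of Section~2.2 with $3\lambda/4$ in place of $\nu$.

For $m\in\mathbb Z$ and $\sigma\in\mathbb R$, let $Q_{mj}(\sigma)$,
$j\geq0$, be the eigenvalues of $P_\theta(\sigma)$ on $\{D_\phi=m\}$, in
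increasing order. They are simple, as the ordinary differential
equation in $\theta$ has only one bounded solution at a pole up to
scalars. Hence they are smooth in $\sigma$. Put
$$
d_{mj}(\sigma)=Q_*(\sigma,m)-Q_{mj}(\sigma).
$$
For $h=1/\sigma$, the corresponding joint eigenvalue is
$\mu=(1,m/\sigma,Q_{mj}(\sigma)/\sigma^2)$. First order perturbation
theory and~\eqref{e:diagonal} give, for large $\sigma$,
\begin{equation}\label{e:monotone}
d_{mj}'(\sigma)=\sigma(\partial_\sigma Q_*-\overline W)(\mu)+O(1)
\geq c\sigma\quad\text{whenever }\mu\in U.
\end{equation}

If $\chi_1(\mu_0)\neq0$, then $\chi_1(hD_\phi,A)\neq0$ for small $h$,
because its principal symbol is nonzero. So there are joint eigenvalues
converging to $\mu_0$ as $h\to0$, and for them $d_{mj}(1/h)=o(h^{-2})$.
By~\eqref{e:monotone}, we can make $d_{mj}$ vanish by changing $\sigma$
by $o(1/h)$. We thus obtain a sequence $h\to0$ and normalized joint
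eigenfunctions $S_h$, with $D_\phi S_h=m_hS_h$, whose eigenvalues $\mu_h$
satisfy
$$
\mu_h\to\mu_0,\qquad Q=Q_*\ \text{ at }\mu_h.
$$

\begin{prop}\label{l:lower}
For $h$ in this sequence, let $\omega_h=h^{-1}-i\nu_h$ and
$\beta_h=\nu_h/\lambda(\mu_h)$, and assume that $\omega_h$ is not a
resonance. Let $N_h$ be the norm of $R(\omega_h):H^{s-1}_h\to L^2$
restricted to $\{D_\phi=m_h\}$.

1. If $\nu_h=\lambda(\mu_h)/2$, then $N_h\gtrsim1$.

2. If $\nu_h=\nu\in(0,\lambda/2)$ is fixed, then
$N_h\gtrsim h^{1-\beta_h}$.
\end{prop}

\begin{proof}
Take $F\in C_0^\infty(\mathbb R)$ with $\hat F\geq0$ and $\hat F(0)=1$.
We choose its support so close to $0$ that $\zeta=1$ and $\zeta_1=0$ on
the support of $F(x(r))$, for small $h$. Put
$$
f=2\psi_*h\,e^{\gamma-i\Phi/h}F(x(r))\,E^{-1}S_h,\qquad
u=h^{-2}R(\omega_h)f.
$$
Then $P_hu=f$ and $\|f\|_{H_h^{s-1}}\lesssim h$, so $N_h\gtrsim h\|u\|$.
Part~1 of Proposition~\ref{l:nontrapping} gives
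$\|u\|_{H^s_h}\lesssim1+\|u\|$.

Let $w=\mathcal U_{\mu_h}\langle Eu,S_h\rangle$. Since $\zeta_1f=0$,
the estimates~\eqref{e:separation}, \eqref{e:cutoffs},
and~\eqref{e:incoming} give
\begin{equation}\label{e:test}
\|w\|\lesssim\|u\|,\qquad
\|\tilde\chi_h(\mathcal Pw-F)\|\lesssim h(1+\|u\|).
\end{equation}
Here $z=1/2-\beta_h$ by~\eqref{e:z}. By~\eqref{e:low}, for
$|\xi|\leq h^{-1/2}$,
\begin{equation}\label{e:test-low}
\widehat{\mathcal P_0w}(\xi)=\hat F(\xi)
+O\big(h\langle\xi\rangle^2(1+\|u\|)\big).
\end{equation}

1. In this case $z=0$, so $\widehat{\mathcal P_0w}(0)=0$
by~\eqref{e:fourier}. Then~\eqref{e:test-low} gives
$\|u\|\gtrsim h^{-1}$.

2. We must show that $\|u\|\gtrsim h^{-\beta_h}$, so we may assume that
$\|u\|\leq h^{-1/2}$. Put $\Xi=h^{-1/10}$. For
$\Xi\leq|\xi|\leq2\Xi$, equations~\eqref{e:fourier}
and~\eqref{e:test-low} give
$$
|\hat w(\xi)|\geq\int_0^1\tau^{-1/2-\beta_h}\hat F(\tau\xi)\,d\tau
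-Ch^{3/10}\gtrsim\Xi^{\beta_h-1/2}.
$$
Apply~\eqref{e:energy} with
$g=|\xi|^{-2\beta_h}(1-\chi(\xi/\Xi))\chi_h^2$. Only the derivatives of
the two cutoffs contribute to $e_0$, and we get
$$
\Imag\langle\mathcal P_0w,g(D)w\rangle\geq c-Ch^{2\beta_h}\|w\|^2,
\qquad c>0.
$$
The symbols $h^{1-2\beta_h}g$ and $h^{2-2\beta_h}g$ are bounded in
$S^{-1}$ and $S^{-2}$. Hence, as in Proposition~\ref{l:model},
$$
\Imag\langle(\mathcal P-\mathcal P_0)w,g(D)w\rangle
=O(h^{2\beta_h})\|w\|^2.
$$
Finally, $\|g(D)F\|=O(h^\infty)$, so~\eqref{e:test} gives
$|\langle\mathcal Pw,g(D)w\rangle|\lesssim h(1+\|u\|)^2$. Combining
these three bounds, we find $1\lesssim h^{2\beta_h}(1+\|u\|)^2$.
\end{proof}

\begin{prop}\label{l:resonances}
There is a sequence of resonances with $\Real\omega\to+\infty$ and
$\Imag\omega\to-\lambda/2$. In particular, $\nu_0\leq\lambda/2$.
\end{prop}

\begin{proof}
Fix $0<\varepsilon_1<\lambda/4$. Take a small $h$ from our sequence and
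put $m=m_h$. We consider $\omega=\sigma-i\nu'$ with
$|\sigma-1/h|\leq\varepsilon_2/h$ and
$|\nu'-\lambda/2|\leq\varepsilon_1$, and use $1/\sigma$ as the
semiclassical parameter. A joint eigenvalue $\mu\in U$ with azimuthal
number $m$ has $|\Imag z(\mu)|\asymp h|d_{mj}(\sigma)|$. We fix
$\varepsilon_2>0$ so small that $|d_{mj}(\sigma)|\leq1/h$ implies
$\mu\in U$ and $|\lambda(\mu)-\lambda|\leq\varepsilon_1$.
By~\eqref{e:z}, all such $z(\mu)$ are then bounded away from zero when
$\nu'=\lambda/2\pm\varepsilon_1$.

Let $0<c_1<1$. By~\eqref{e:monotone}, for each $j$ the set of $\sigma$
in our window with $|d_{mj}(\sigma)|\leq c_1/h$ is an interval of length
$O(c_1)$. We have $P_\theta(\sigma)\geq-c\Delta_{\mathbb S^2}-C\sigma^2$,
so $Q_{mj}(\sigma)\geq cj^2-C\sigma^2$ by the min--max principle. Thus
only $O(1/h)$ of these intervals are nonempty. For small $c_1$, their
total length is less than $\varepsilon_2/h$. We can then pick
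$\sigma_-<1/h<\sigma_+$ in the window outside all of them.

Case~(2) of Proposition~\ref{l:resolvent}, with $\nu=3\lambda/4$, now
applies on the boundary of the rectangle
$$
\sigma_-\leq\Real\omega\leq\sigma_+,\qquad
|\Imag\omega+\lambda/2|\leq\varepsilon_1.
$$
Suppose that the rectangle contains no resonance. Then the norm of
$R(\omega):H_h^{s-1}\to L^2$ on $\{D_\phi=m\}$ is $O(h^{1/4})$ on the
boundary, and hence inside by the maximum principle. At
$\omega=h^{-1}-i\lambda(\mu_h)/2$ this contradicts part~1 of
Proposition~\ref{l:lower} for small $h$. Since $\varepsilon_1$ was
arbitrary, the proof is complete.
\end{proof}

\subsection{The horizons}

\begin{prop}\label{l:horizon}
Let $\nu>0$ and assume that $\omega=1-i\nu$ is not a resonance. Then for
no $N$ does $R(\omega)|_{C^\infty(X)}$ extend to a bounded operator
$H^{\nu/\kappa-1/2}(X)\to H^{-N}(X)$.
\end{prop}

\begin{proof}
Choose the horizon with $\kappa_\pm=\kappa$. Put $x=\pm(r-r_\pm)$, which
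is positive beyond that horizon, and $n=i\omega/\kappa=(\nu+i)/\kappa$.
By~\eqref{e:P}, for axisymmetric $v\in C^\infty(\mathbb S^2)$ and $x>0$,
$$
P(\omega)(x^{n+j}v)\in|\Delta_r'(r_\pm)|\,j(n+j)x^{n+j-1}v+x^{n+j}C^\infty.
$$
The coefficient vanishes for $j=0$ and for no integer $j\geq1$. Solving
in formal power series and using Borel's lemma, we find
$u_0=x_+^n\tilde v$ with the following properties. The function
$\tilde v$ is smooth, axisymmetric, and equal to $1$ at $x=0$. In
$\{x>0\}$ we have $P(\omega)u_0=f_0$, where $f_0\in C^\infty(X)$ is
supported in $\{x\geq0\}$.

The smooth functions $u_\tau=(1-\chi(x/\tau))u_0$ converge uniformly to
$u_0$ as $\tau\to0+$, and
$$
P(\omega)u_\tau=(1-\chi(x/\tau))f_0+\tau^{n-1}F_\tau(x/\tau,\theta),
$$
with $F_\tau$ bounded in $C_0^\infty$. The first term converges to $f_0$
in $C^\infty$. The second tends to zero in $L^1$. By scaling, it is
bounded in $H^{\nu/\kappa-1/2}$, since $\Real n=\nu/\kappa>0$. Thus
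$P(\omega)u_\tau\to f_0$ weakly in that space. If $R(\omega)$ were
bounded, passing to the limit in $u_\tau=R(\omega)P(\omega)u_\tau$ would
give $u_0=R(\omega)f_0\in C^\infty(X)$. This is false.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Section~2.3 and Proposition~\ref{l:resonances} show that
$0<\nu_0\leq\lambda/2$ and that~\eqref{e:conditions} is sufficient.
Assume now that~\eqref{e:main} holds for some $\nu>0$, $s$, $\ell$. We
apply it to
$$
f=\rho^{-2}f_1(t_+)f_0,\qquad f_1\in C_0^\infty(\mathbb R),\quad
f_0\in C^\infty(X).
$$

Let $H(t_+)$ be smooth, equal to $0$ for $t_+\leq1/3$ and to $1$ for
$t_+\geq2/3$. The function $u-H\Pi_0f$ vanishes for $t_+\ll0$ and lies in
$e^{-\nu t_+}H^{s-\ell}$. Its Fourier--Laplace transform, paired with
any test function in the interior of $X$, is therefore holomorphic in
$\Imag\omega>-\nu$ and has locally square integrable boundary values.
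This transform equals
$\hat f_1(\omega)R(\omega)f_0-\hat H(\omega)\Pi_0f$, and the only pole of
$\hat H$ is at zero. Since $f_0$ and $f_1$ are arbitrary, $R(\omega)$ has
no nonzero pole in $\{\Imag\omega\geq-\nu\}$. This proves part~2.

Let $\nu<\nu_0$, so that~\eqref{e:inversion} holds. Fix $\omega$ with
$\Imag\omega=-\nu$, take $f_1=T^{-1/2}e^{-i\omega t_+}\chi(t_+/T)$, and
let $T\to\infty$. From~\eqref{e:main}, \eqref{e:plancherel}, and Fatou's
lemma we get
\begin{equation}\label{e:converse}
\|R(\omega)f_0\|_{H^{s-\ell}_h}\lesssim h^{1-\ell}\|f_0\|_{H^{s-1}_h},
\qquad h=\langle\omega\rangle^{-1}.
\end{equation}
By Proposition~\ref{l:horizon}, this forces $s>1/2+\nu/\kappa$.

Next, take $s'>\max(s,1+\lambda/\kappa)$. Operators in
$\Psi_h^{\mathrm{comp}}$ are uniformly bounded from $H_h^{s-\ell}$ to
$L^2$. Part~1 of Proposition~\ref{l:nontrapping}
and~\eqref{e:converse} therefore give
$$
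\|R(\omega)\|_{H_h^{s'-1}\to L^2}\lesssim h+h^{1-\ell}
$$
for large $\Real\omega$. We compare this with part~2 of
Proposition~\ref{l:lower}, in which $\beta_h\to\nu/\lambda>0$, and
conclude that $\ell\geq\nu/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cauchy}]
Let $\ell\geq\nu/\lambda$. With $H$ as above, $Hu$ is the forward
solution for $f=[\Box_g,H]u$. By local in time energy estimates,
$\|f\|_{H^\ell(M_\delta)}$ is bounded by the norm of the Cauchy data.
Theorem~\ref{t:main} with $s=1+\ell$ then bounds
$\|e^{\nu t_+}du\|_{L^2(\{t_+\geq1\})}$. The energy estimate also gives
$\|du(t_+)\|^2\lesssim\int_{t_+-1}^{t_+}\|du(\tau)\|^2\,d\tau$ for
$t_+\geq2$, and the desired bound follows.

Conversely, assume the bound and take $0<\nu'<\nu$. By Duhamel's formula
and Young's inequality, forward solutions satisfy
$$
\|e^{\nu't_+}du\|_{L^2(M_\delta)}\lesssim
\|e^{\nu't_+}f\|_{H^\ell(M_\delta)}.
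$$
We differentiate~\eqref{e:inversion} in $t_+$ and argue as
for~\eqref{e:converse}. This gives
$\|R(\omega)\|_{H^\ell_h\to L^2}\lesssim h^{1-\ell}$ on the line
$\Imag\omega=-\nu'$. By Proposition~\ref{l:lower},
$\ell\geq\nu'/\lambda$. It remains to let $\nu'\to\nu$.
\end{proof}

\end{document}
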